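\documentclass[11pt]{amsart}
\usepackage[textwidth=400pt,marginratio=1:1]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremX}{Theorem}
\newtheorem{corollaryX}[theoremX]{Corollary}
\renewcommand{\thetheoremX}{\Alph{theoremX}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\Z{\mathbb{Z}}\def\Q{\mathbb{Q}}\def\R{\mathbb{R}}\def\C{\mathbb{C}}\def\PP{\mathbb{P}}
\def\D{\mathcal{D}}\def\E{\mathcal{E}}\def\F{\mathcal{F}}\def\cM{\mathcal{M}}
\def\cT{\mathcal{T}}\def\cY{\mathcal{Y}}\def\cA{\mathcal{A}}\def\cO{\mathcal{O}}
\def\M{\mathsf{M}}\def\sH{\mathsf{H}}\def\m{\mathfrak{m}}
\def\RHom{\mathrm{RHom}}\def\Hom{\mathrm{Hom}}\def\Ext{\mathrm{Ext}}
\def\HH{\mathrm{HH}}\def\ch{\mathrm{ch}}\def\vir{\mathrm{vir}}\def\dR{\mathrm{dR}}
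\def\Perf{\mathrm{Perf}}\def\Spin{\mathrm{Spin}}\def\ol{\overline}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Symplectic splittings of Kummer type varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every projective hyper-K\"ahler manifold of generalized Kummer type is swept out by algebraically coisotropic divisors. This answers a question of Voisin for this deformation type, in all dimensions and for all polarizations.

The answer comes from a splitting theorem: up to a generically finite symplectic correspondence, an algebraically coisotropic subvariety of codimension $k$ splits off $k$ copies of a K3 surface.

In particular, a single Lagrangian subvariety yields both a surface decomposition in the sense of Voisin and a Lagrangian covering as conjectured by O'Grady. We obtain both for locally complete families in infinitely many dimensions.
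\end{abstract}

\maketitle

\section*{Introduction}

This paper is about {\em algebraically coisotropic} subvarieties of a projective hyper-K\"ahler manifold $(X,\sigma)$ of dimension $2n$, introduced in \cite{V16}. These are the subvarieties $Z$, say of codimension $k$, with a dominant rational map to a smooth projective variety $W$ of dimension $2n-2k$, such that $\sigma|_Z$ comes from a holomorphic $2$-form on $W$. We call $W$ the {\em quotient} of $Z$. For $k=n$ they are the Lagrangian subvarieties.

Uniruled divisors are algebraically coisotropic, but they do not move in families of uniruled divisors. Voisin \cite[Introduction]{V18} asks:
\[\textit{Is $X$ always swept out by algebraically coisotropic divisors?}\]
We show that the answer is yes when $X$ is of {\em Kummer type}, that is, deformation equivalent to a generalized Kummer variety of dimension $2n\geq 4$.

Our main result is more precise. Call two varieties with holomorphic $2$-forms {\em isogenous}, written $U\sim V$, if they have a common generically finite cover on which the two forms agree. This is the symplectic version of a $K$-correspondence \cite{V04}. Products carry the sum of the forms, and $\ol V$ denotes $V$ with the opposite form.

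\begin{theoremX}[Splitting, \S\ref{ss:split}]\label{A}
Let $X$ be a projective manifold of Kummer type of dimension $2n$. There is a projective K3 surface $S$ of Picard number at least $16$, with a symplectic form, such that:
\begin{enumerate}
\item $X\times\ol X\sim S^{2n}$;
\item $X\sim W\times S^k$ whenever $W$ is the quotient of an algebraically coisotropic subvariety of $X$ of codimension $k$.
\end{enumerate}
\end{theoremX}

We give two applications.

\subsection*{Coisotropic divisors}

By \cite[Thm.~1.5]{MP}, every projective manifold of Kummer type contains a uniruled divisor. Theorem \ref{A} turns it into a moving family.

\begin{corollaryX}[Voisin's question, \S\ref{ss:split}]\label{B}
Every projective manifold $X$ of Kummer type is swept out by algebraically coisotropic divisors. If $X$ contains one algebraically coisotropic subvariety of codimension $k$, then it is swept out by such subvarieties in each codimension $\leq k$.
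\end{corollaryX}

The closest earlier results are the following.
\begin{enumerate}
\item (Uniruled divisors) There are infinitely many on a very general polarized $X$ by \cite{BMP}, but they form a countable set.
\item (Abelian surfaces) Coisotropic subvarieties of moduli spaces of sheaves on abelian surfaces are studied in \cite{MPP}. These manifolds have Picard number at least two, so they are special in moduli.
\item (Sixfolds) For $n=3$, a finite quotient of $X$ is birational to a moduli space of stable objects on a K3 surface \cite{Flo,FF}. Together with \cite{SYZ}, this already shows that $X$ is isogenous to the cube of a K3 surface. The construction is particular to dimension six.
\end{enumerate}

\subsection*{Surface decompositions}

Voisin \cite{V18} calls $X$ {\em surface decomposable} if it is isogenous to a product of surfaces, and proposes that every projective hyper-K\"ahler manifold has this property. It implies O'Grady's conjecture that $X$ is covered by Lagrangian subvarieties (see \cite{V20,GLZ}). Both are verified in \cite{V18} for most of the classical explicit families. For Kummer type, they reduce to a much weaker statement.

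\begin{corollaryX}[One Lagrangian suffices, \S\ref{ss:split}]\label{C}
For $X$ and $S$ as in Theorem \ref{A}, the following are equivalent:
\begin{enumerate}
\item $X$ contains a Lagrangian subvariety, possibly singular;
\item $X$ is covered by Lagrangian subvarieties;
\item $X$ is surface decomposable;
\item $X\sim S^n$.
\end{enumerate}
\end{corollaryX}

\begin{theoremX}[Locally complete families, \S\ref{ss:A2}]\label{D}
Let $n+1=p^2+pq+q^2$ for coprime positive integers $p,q$, so that $n=2,6,12,18,20,30,\dots$. There is a locally complete family of polarized manifolds of Kummer type of dimension $2n$ whose members all satisfy the conditions of Corollary \ref{C}.
\end{theoremX}

We do not prove that every $X$ of Kummer type contains a Lagrangian subvariety. So, unlike Corollary \ref{B}, the two conjectures remain open for an arbitrary polarization.

\subsection*{Weights}

We outline the proof of Theorem \ref{A}. A cohomology class on $X$ has {\em weight} $[Y']-[Y]$ if it arises from a Lagrangian cycle on $X\times Y\times\ol{Y'}$ by fixing a point of $Y$ and forgetting $Y'$. The main step is:
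\[\text{for an ample class $h$, the power $h^k$ has weight $[X]-k[S]$.}\]
Since $h^k$ has positive degree on the fibers of $Z\dashrightarrow W$, this gives $X\sim W\times S^k$ up to an auxiliary factor, which we then cancel.

The Lagrangian cycles come from towers of Hecke modifications of a very large stable object on an abelian surface. We deform them along a formal noncommutative deformation of the surface, and read off the powers of $h$ from the leading term of their virtual classes. The towers relate $X$ to an abelian fourfold. Up to isogeny, the same fourfold is related to a K3 surface, and this surface is $S$.

Several ingredients have a history. Hecke correspondences between moduli of sheaves on symplectic surfaces appear in \cite{Mar01}, and Lemma \ref{verystable} imitates the $(k,l)$-stability of \cite{NR}. The abelian fourfolds are those of \cite{OG,Mar23}. Formal deformations of Fourier--Mukai kernels are used in \cite{HMS}. Deformed hyper-K\"ahler manifolds are related to noncommutative surfaces in \cite{MM} and, for Kummer type, in work of Bayer, Perry, Pertusi and Zhao announced in \cite{Per}. We need only a formal version of the latter, which we prove in \S\ref{ss:nc}.

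\subsection*{Notation and conventions}

We work over $\C$, and cohomology has rational coefficients unless stated otherwise. The hyperbolic plane is $\mathrm U$, and $\Lambda:=\mathrm U^{\oplus4}$ is the Mukai lattice of an abelian surface, with $\chi(E,F)=-\langle v(E),v(F)\rangle$. For two families of objects, $\RHom$ is the relative Hom complex on the parameter space.

\section{Lagrangian classes}\label{s:lag}

In this section, we set up an elementary calculus of Lagrangian correspondences. It consists of two cancellation statements (\S\ref{ss:cancel}) and the notion of weight (\S\ref{ss:weights}).

Throughout this section, $U,V,Y$ are smooth connected projective varieties with a holomorphic $2$-form that is non-degenerate at the general point.

\subsection{Contraction and cancellation}\label{ss:cancel}

A subvariety of $V$ is {\em Lagrangian} if it has dimension $\frac12\dim V$ and $\sigma_V$ vanishes on its smooth locus. A {\em Lagrangian class} is a $\Q$-linear combination of classes of such subvarieties. For an effective cycle $L$ of dimension $\frac12\dim V$, we have
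\begin{equation}\label{crit}
\text{all components of $L$ are Lagrangian}\iff [L]\cup\sigma_V=0.
\end{equation}
Indeed, the product of $\sigma_V\ol{\sigma_V}$ with a power of a K\"ahler form is non-negative on $L$, and vanishes only where $\sigma_V|_L$ does.

\begin{lemma}[Contraction]\label{contr}
Let $\alpha$ be a Lagrangian class on $U\times V\times\ol V$. Restricting $\alpha$ to the diagonal of $V$ and integrating over $V$ gives a Lagrangian class on $U$.
\end{lemma}

\begin{proof}
Let $\alpha=[L]$. Its restriction is represented by a cycle of dimension $\frac12\dim U$ supported on $L\cap(U\times\Delta_V)$. The $2$-form vanishes on every subvariety of $L$, as one sees on a resolution of $L$. On $U\times\Delta_V$ this form is $\sigma_U$. Hence every component of the pushforward is Lagrangian.
\end{proof}

In particular, we can {\em contract} a class on $U\times V$ with a class on $\ol V\times Y$, and this preserves Lagrangian classes.

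The {\em degree} of a class $\alpha$ on $U\times\ol V$ is $\int_{\{u\}\times V}\alpha$. Then $U\sim V$ if and only if some Lagrangian class has non-zero degree. Indeed, such a class has a component that is generically finite over $U$, so $\dim U=\dim V$. This component dominates $V$, since $\sigma_V$ pulls back to a generically non-degenerate form on it.

Call $Y$ {\em essentially even} if a finite group acts on $Y$, preserving the form, with no invariants in odd cohomology. This property is stable under products.

\begin{proposition}[Cancellation]\label{cancel}
Assume that $U\times Y\sim V\times Y$.
\begin{enumerate}
\item If $Y$ is a surface, then $U\sim V$.
\item If $Y$ is essentially even, then $U^r\sim V^r$ for some $r\geq1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Gamma\subseteq U\times Y\times\ol V\times\ol Y$ be an irreducible Lagrangian subvariety dominating $U\times Y$. Let $\Gamma_u$ be its fiber over a general point $u\in U$, and let $\Phi$ be the pushforward of $[\Gamma_u]$ to $Y\times\ol Y$.

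(1) Contracting $[\Gamma]$ with a Lagrangian class $\beta$ on $\ol Y\times Y$ gives a Lagrangian class on $U\times\ol V$ of degree $\Phi\cdot\beta$. Every component of $\Gamma_u$ is a surface dominating the first copy of $Y$. If the second projection is non-constant on some component, take $\beta=[C\times C]$ for an ample curve $C$; then $\Phi\cdot\beta>0$ by the Hodge index theorem. Otherwise $\Phi$ is a positive multiple of $[Y\times\mathrm{pt}]$, and we take the diagonal for $\beta$.

(2) Average $[\Gamma]$ over the finite group acting on $\ol Y$. Then $\Phi$ is a graded endomorphism of $H^*(Y)$ that vanishes in odd degrees and is non-zero in top degree. It is not nilpotent, so $\mathrm{tr}(\Phi^r)\neq0$ for some $r\geq1$. Take $r$ copies of the averaged class, and contract the factor $\ol Y$ of each with the factor $Y$ of the next, cyclically. The result is a Lagrangian class on $U^r\times\ol{V}{}^r$. Its degree is the Lefschetz number of $\Phi^r$, which is $\mathrm{tr}(\Phi^r)$.
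\end{proof}

\subsection{Weights}\label{ss:weights}

Fix a collection $\cY$ of varieties as above that contains the point and is closed under products and $Y\mapsto\ol Y$. Let $G(\cY)$ be the group completion of the monoid of isogeny classes in $\cY$, written additively.

\begin{definition}[Weights]
A class $\xi\in H^*(V)$ {\em has weight} $\chi\in G(\cY)$ if there are $Y,Y'\in\cY$ and a Lagrangian class $\alpha$ on $V\times Y\times\ol{Y'}$ such that
\[\chi=[Y']-[Y],\qquad \xi=\int_{\{y\}\times Y'}\alpha .\]
\end{definition}

\begin{lemma}[Rules]\label{rules}\
\begin{enumerate}
\item Lagrangian classes have weight $0$. If $\xi$ has weight $\chi$ on $V$, then it has weight $\ol\chi$ on $\ol V$.
\item Weights add under exterior products and contractions.
\item For $V\in\cY$, the class $1$ has weight $[V]$ and the point class has weight $-[\ol V]$. Hence integrating over a factor $V$ adds $[\ol V]$ to the weight, and restricting to a point of $V$ subtracts $[V]$.
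\item The classes of a given weight are closed under $\Q$-linear combinations.
\item If a non-zero class on a point has weight $\chi$, then $\chi=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) is clear, (2) is Lemma \ref{contr}, and for (3) we use the diagonal. In (5), the class $\alpha$ has non-zero degree, so $Y\sim Y'$.

For (4), let $[Y']-[Y]=[Y_1']-[Y_1]$. Then $Y'\times Y_1\times Y_2\sim Y_1'\times Y\times Y_2$ for some $Y_2\in\cY$. Multiply the two Lagrangian classes by the diagonals of $Y_1\times Y_2$ and of $Y\times Y_2$, respectively. This reduces us to the case $Y=Y_1$ and $Y'\sim Y_1'$. Contracting with an isogeny replaces $Y'$ by $Y_1'$ and multiplies $\xi$ by a non-zero number. Now the two Lagrangian classes can be added.
\end{proof}

\section{Moduli spaces and their periods}\label{s:moduli}

In this section, we present every polarized manifold of Kummer type as a deformation of the Albanese fiber of a well-chosen moduli space.

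Throughout this section, $N\subseteq\Lambda$ is a primitive positive definite sublattice of rank two.

\subsection{The central fiber}\label{ss:central}

By \cite{Nik}, we may assume that $N$ lies in the first summand of $\Lambda=\mathrm U^{\oplus2}\oplus\mathrm U^{\oplus2}$. In particular, $N^\perp$ contains $\mathrm U^{\oplus 2}$.

\begin{lemma}[Abelian surface]\label{surface}
There are an abelian surface $A$ and an isometry $H^{\mathrm{ev}}(A,\Z)\cong\Lambda$ such that the algebraic classes form an orthogonal sum $N\oplus N_-$, with $N_-$ negative definite.
\end{lemma}

\begin{proof}
Fix $0\neq a\in N$. In the second summand, choose a primitive sublattice $N_-$ with a basis $y,y'$ such that $y^2=-a^2$, $\langle y,y'\rangle=1$ and $y'^2=-2$. It is negative definite, and $a+y,y'$ span a copy of $\mathrm U$, whose complement is $\mathrm U^{\oplus3}$. Take a very general period orthogonal to $N\oplus N_-$. It is the period of a complex torus $A$ by \cite{Shi}, and $A$ is projective because its N\'eron--Severi group has signature $(1,1)$.
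\end{proof}

Fix such an $A$ and a generator $x_0$ of $H^{2,0}(A)$. By \cite[\S15]{Bri}, there is a stability condition on $A$ whose central charge is the orthogonal projection to $N_\R\cong\C$. All central charges lie in $N$, so this stability condition is generic for every primitive $c\in N$. For such $c$, we use the following facts from \cite{Yos01,MYY,Yos12}.
\begin{enumerate}
\item[(F1)] The moduli space $\M_c$ of stable objects of class $c$ is smooth, projective and connected, of dimension $c^2+2$.
\item[(F2)] The Mukai map $\theta_c:c^\perp\to H^2(\M_c)$ is an injective morphism of Hodge structures, and $\theta_c(x_0)$ is Mukai's symplectic form. The class $h:=\theta_c(w_c)$ is ample for one of the two generators $w_c$ of $N\cap c^\perp$.
\item[(F3)] Let $K_c$ be an Albanese fiber of $\M_c$ and $P_c:=A\times\widehat A$. The action map $K_c\times P_c\to\M_c$ is finite \'etale. We write $(\theta_c^K,\theta_c^P)$ for the pullback of $\theta_c$.
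\item[(F4)] If $c^2=2$, then $K_c$ is a point. If $c^2=4$, then $K_c$ is a K3 surface and $\theta^K_c$ scales the pairing by a positive constant. If $c^2\geq6$, then $K_c$ is of Kummer type and $\theta_c^K$ is an isometry onto $H^2(K_c,\Z)$.
\end{enumerate}
We also write $h$ for the induced classes on $K_c$, on $P_c$ and on their deformations.

\subsection{Periods}\label{ss:periods}

Let $\D$ be the connected component containing $x_0$ of
\[\{x\in N^\perp\otimes\C: x^2=0,\ \langle x,\ol x\rangle>0\}.\]
For $x\in\D$, let $K_c(x)$ be a marked deformation of $K_c$ with symplectic form $\theta^K_c(x)$. It exists by the surjectivity of the period map, and it is projective since $h$ has positive square \cite{Huy}.

\begin{lemma}[Abelian fourfolds]\label{tori}\
\begin{enumerate}
\item For $x\in\D$, the real torus $P_c$ has a unique invariant complex structure $P_c(x)$ for which $\theta^P_c(x)$ is a holomorphic symplectic form. The class $h$ is ample on it.
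\item Let $(N',A',c')$ be a second set of data. Assume that some similitude $g:c^\perp_\Q\to c'^\perp_\Q$ takes $w_c$ to a multiple of $w_{c'}$. Then $g$ can be chosen so that $g\D=\D'$ and $P_c(x)\sim P_{c'}(gx)$ for all $x$, by an isogeny that preserves $h$ up to a non-zero scalar.
\item For every $c$, there are data as in (2) with $c'^2=4$.
\item If $\rho$ is an isometry of $N$ of order three, then $P_{\rho c}(x)\sim P_c(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sH:=H_1(A\times\widehat A,\Q)$, with its natural split quadratic form $(-,-)$. It acts on $H^*(A)$ by contraction and cup product, and $\Lambda_\Q$ is a half-spin module. The Chern character of the orbit of an object of class $c$ is the exponential of this action applied to $c$. Hence $\theta_c^P(x)$ is the alternating form $(u,u')\mapsto\pm\langle x,u\cdot u'\cdot c\rangle$ on $\sH$, and the map $c\wedge x\mapsto\theta_c^P(x)$ is equivariant for $\Spin(\sH)$. By triality (see \cite{Mar23}), this group is $\Spin(\Lambda_\Q)$ and $\sH$ is one of its half-spin modules. Since $\wedge^2\Lambda_\Q$ and $\wedge^2\sH^\vee$ are both the adjoint representation, we have, up to a non-zero constant,
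\[\theta^P_c(x)(u,u')=(cx\cdot u,u'),\]
where $cx$ is the product in the Clifford algebra of $\Lambda$.

(1) The operator $e:=cx$ satisfies $e^2=0$, and $e\ol e+\ol ee$ is a non-zero scalar. So $\sH_\C=\ker e\oplus\ker\ol e$, and $\ker e$ is the required space of $(0,1)$-vectors. It equals $\mathrm{im}\,e$, so it is isotropic. The invertible operator $cw_c$ anticommutes with $e$ and hence preserves $\ker e$. Thus $h$ is a non-degenerate form of type $(1,1)$. It is positive at $x_0$, hence on all of $\D$.

(2) Composing $g$ with the reflection in a positive vector of $N'^\perp$ if necessary, we have $g\D=\D'$. The map $g$ identifies the spin groups of the seven-dimensional spaces $c^\perp_\Q$ and $c'^\perp_\Q$. Their spin modules $\sH$ and $\sH'$ are absolutely irreducible, so there is an equivariant isomorphism $f:\sH\to\sH'$ over $\Q$. The vector representation occurs once in $\wedge^2\sH^\vee$. After rescaling $g$, we therefore have $f^*\theta^P_{c'}(gy)=\theta^P_c(y)$ for all $y\in c^\perp$. The graph of $f$ gives the isogeny.

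(3) The space $c^\perp_\Q\cong \mathrm U^{\oplus3}_\Q\oplus\langle-c^2\rangle$ is similar to $c'^\perp_\Q$ for any $c'$ of square $4$. Let $N'$ be the primitive sublattice spanned over $\Q$ by $c'$ and $gw_c$.

(4) Extend $\rho$ by the identity of $N^\perp_\Q$. It is a square in $\mathrm{SO}(\Lambda_\Q)$, so it lifts to $\Spin(\Lambda_\Q)$. The action of this lift on $\sH$ gives the isogeny.
\end{proof}

We set $M_c(x):=K_c(x)\times P_c(x)$.

\begin{lemma}[Realization]\label{realize}
Let $X$ be of Kummer type, with an ample class $h_X$. Then $X=K_c(x)$ for some $N,A,c,x$, with $h_X$ a positive multiple of $h$.
\end{lemma}

\begin{proof}
There is a canonical $\mathrm O(\Lambda)$-orbit of primitive embeddings $H^2(X,\Z)\hookrightarrow\Lambda$. It is preserved by parallel transport, and for Albanese fibers it contains the inverse of the Mukai map; see \cite[Thm.~4.9]{Wie} and \cite{MYY}. Choose such an embedding, with image $c^\perp$. Let $N$ be the saturation of $\langle c,h_X\rangle$, and choose $A$ by Lemma \ref{surface}. After a change of sign, $h_X$ is a positive multiple of $w_c$.

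The composition $\varphi:H^2(X,\Z)\cong c^\perp\cong H^2(K_c,\Z)$ differs from a parallel transport operator by an isometry that acts on the discriminant group by a sign. By \cite{Mar23}, such an isometry is a monodromy operator if it preserves the orientation of positive three-spaces and its determinant equals that sign. We can arrange both conditions by composing $\varphi$ with reflections in vectors of square $2$ and $-2$ in $N^\perp$. These reflections fix $w_c$. Now $\varphi$ is a parallel transport operator that preserves ample classes on the line of $h_X$. As it preserves orientations, it takes the period of $X$ into $\D$.
\end{proof}

In the next lemma, $V(x)$ is a product of varieties $K_c(x)$, $P_c(x)$ and their opposites, for various $c\in N$. A {\em condition} on a class in $H^*(V(x))$ is one that is expressed through cup products, integration over factors and the classes $h$.

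\begin{lemma}[Spreading]\label{spread}
Assume that a Lagrangian class satisfying a given condition exists for very general $x$ in a non-empty open subset of $\D$. Then one exists for all $x\in\D$ and all choices of the $K_c(x)$.
\end{lemma}

\begin{proof}
By the Torelli theorem \cite{Ver,Huy}, two choices of $K_c(x)$ are related by a limit of graphs of isomorphisms. This cycle induces an isomorphism of cohomology rings compatible with the markings, and it is Lagrangian by \eqref{crit}. So the choices do not matter.

Over a small ball in $\D$, we may take the $V(x)$ to form a K\"ahler family. Its relative cycle space has countably many components, and they are proper over the ball \cite{Fuj}. The criterion \eqref{crit} is linear in $x$. Hence the points where the required class exists form a countable union of closed analytic subsets, which is either meagre or the whole ball. We conclude since $\D$ is connected.
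\end{proof}

\section{Hecke towers}\label{s:hecke}

In this section, we construct Lagrangian classes on products of the varieties $M_c(x)$. They are defined on the central fiber (\S\ref{ss:towers}) and then deformed (\S\ref{ss:nc}).

Universal objects exist on $\mu_r$-gerbes over the moduli spaces. These gerbes have the same rational cohomology and Chow groups as the moduli spaces, and we omit them from the notation.

\subsection{Virtual classes}\label{ss:towers}

Let $B=[B^0\to B^1]$ be a complex of vector bundles on a space $T$ with a virtual class. The space $\pi:\PP(B)\to T$ of lines in the fiberwise kernels is the zero locus of a section of $B^1(1)$ on $\PP(B^0)$. It inherits a virtual class, given by the localized Euler class. With $\zeta:=c_1(\cO(1))$, the projective bundle formula gives
\begin{equation}\label{push}
\pi_*\big(\zeta^i\cap[\PP(B)]^\vir\big)=c_{i+1-\rk B}(-B)\cap[T]^\vir .
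\end{equation}

\begin{definition}[Hecke towers]\label{tower}
Let $a,b\in N$ be primitive and linearly independent, and let $\epsilon_1,\dots,\epsilon_\ell$ be signs. Start with $T_0:=\M_b\times\M_a^\ell$ and its universal objects $\F_0,\E_1,\dots,\E_\ell$. Define $T_i:=\PP(B_i)\to T_{i-1}$ and a family $\F_i$ on $T_i$ by the tautological triangles
\begin{align*}
B_i&:=\RHom(\E_i,\F_{i-1})[1], & &\F_{i-1}\to\F_i\to\E_i(-1) & &\text{if }\epsilon_i=+,\\
B_i&:=\RHom(\F_{i-1},\E_i), & &\F_i\to\F_{i-1}\to\E_i(1) & &\text{if }\epsilon_i=-.
\end{align*}
We require that each $B_i$ has amplitude $[0,1]$, and that all the objects lie in one heart of the stability condition.

The tower is {\em stable at $F\in\M_b$} if $c:=b+\sum\epsilon_ia$ is primitive and $\F_\ell$ is stable at every point of the fiber $T_F$ of $T_\ell$ over $F$.
\end{definition}

In this case we have a morphism $T_F\to\M_a^\ell\times\M_c$. Since $\rk B_i=\epsilon_i\langle a,v(\F_{i-1})\rangle$, the virtual dimension of $T_\ell$ is half the dimension of $\M_b\times\M_a^\ell\times\M_c$.

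\begin{theorem}[Deformation of towers]\label{deform}
Consider a Hecke tower that is stable at $F$. Assume either that $c=b$, or that $\ell=1$, $\epsilon_1=+$ and $\langle a,b\rangle>0$. Then for all $x\in\D$ near $x_0$, there is a Lagrangian class on
\[M_b(x)\times M_a(\epsilon_1x)\times\dots\times M_a(\epsilon_\ell x)\times\ol{M_c(x)}\]
whose restriction to a point of the first factor is the pullback of the image of $[T_F]^\vir$ in $H^*(\M_a^\ell\times\M_c)$.
\end{theorem}

Here $M_a(-x)=\ol{M_a(x)}$, and cohomology groups are identified by parallel transport. For general $x$ there is no abelian surface with period $x$ on which $a$ and $b$ are algebraic Mukai vectors. So we deform the category instead.

\subsection{Noncommutative deformations}\label{ss:nc}

This subsection proves Theorem \ref{deform}. We use the letter $e$ for any of the classes $a,b,c$.

\medskip\noindent{\em Step 1: The category.}
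Deformations of the abelian category of quasi-coherent sheaves on $A$ are governed by the Hochschild dg Lie algebra. By the formality theorem \cite{Kon,Yek}, it is quasi-isomorphic to the Dolbeault algebra of polyvector fields. The translation invariant elements form a quasi-isomorphic abelian subalgebra, so deformations are unobstructed. Let $Q:=\C[[t_1,\dots,t_6]]$. We obtain compatible flat deformations over the rings $Q/\m^j$, whose Kodaira--Spencer map is an isomorphism onto $\HH^2(A)$.

Their derived categories are compactly generated \cite[Thm.~5.10]{LV}. Let $\cA_j$ be the categories of compact objects. They are compatible with base change. They are smooth and proper over $Q/\m^j$, because $\Perf(A)$ is and perfectness can be tested modulo a nilpotent ideal.

A {\em family} on a proper $Q$-scheme or gerbe $T$ is a compatible system of objects of $\cA_j\otimes\Perf(T\otimes Q/\m^j)$. By Grothendieck's existence theorem, $\RHom$ of two families is a perfect complex on $T$.

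\medskip\noindent{\em Step 2: The moduli spaces.}
Inside the moduli stacks of objects of the $\cA_j$ \cite{TV}, take the open substacks supported on $\M_e$ and rigidify the scalar automorphisms. This gives a formal scheme $\widehat\cM_e$ over $Q$ with closed fiber $\M_e$.

For a stable object $E$, the obstruction space $\Ext^2(E,E)$ is one-dimensional. So the completed local ring at $E$ is $Q[[z]]/(f)$, where $z$ denotes coordinates on $\M_e$ and $f\in\m Q[[z]]$. The linear part of $f$ is the characteristic map $\HH^2(A)\to\Ext^2(E,E)$ by \cite{Low}. Under Serre duality and $\HH^2(A)\cong\HH_0(A)$, this map is the Mukai pairing with $e$ \cite{CW}. It is non-zero and independent of $E$, so we may choose coordinates in which it is $t_1$.

Then $\widehat\cM_e$ is smooth and proper over $Q':=\C[[t_2,\dots,t_6]]$, with connected closed fiber $\M_e$. Its ring of global functions is therefore $Q'$, and $t_1$ restricts to an element of $Q'$. In other words, $\widehat\cM_e$ is smooth over a hypersurface $Q/(f_e)$, where the linear part of $f_e$ is the pairing with $e$. Set
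\[R:=Q/(f_a,f_b).\]
This is a regular local ring of dimension four. By smoothness, there are objects $E_a,E_b$ over $R$ of classes $a,b$, with $E_b$ lifting $F$.

We claim that $f_c=0$ in $R$. This is clear if $c=b$. Otherwise, pull back $\RHom(E_a,E_b)[1]$ along any local map $R\to\C[[s]]$. It is a two-term complex of positive rank, so its kernel has an element that is non-zero modulo $s$. The corresponding extension is a $\C[[s]]$-point of $\widehat\cM_c$. Thus $f_c$ vanishes on every arc, which proves the claim.

Let $\E_e$ be the universal object, and consider the line bundles $\det\RHom(E_a,\E_e)$ and $\det\RHom(E_b,\E_e)$. One of them has non-zero weight under scalars, and reduces the $\mathbb G_m$-gerbe to a $\mu_r$-gerbe. A combination of weight zero has class a positive multiple of $h$, so it is ample. Hence $\widehat\cM_e\otimes R$ algebraizes to a smooth projective $R$-scheme $\cM_e$. The gerbe and the \'etale cover in (F3) extend over $\cM_e$.

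\medskip\noindent{\em Step 3: The periods.}
We trivialize de Rham cohomology over $R$ by the Gauss--Manin connection. Let $d:=\dim\M_a$, and lift $\theta_a(x_0)$ to a class $\alpha\in F^2H^2_\dR(\cM_a/R)$. For a family $\F$ on $T$, put
\[\omega(\F):=\int_{\cM_a}\alpha\cup h^{d-2}\cup\ch_2\RHom(\E_a,\F).\]
This defines a de Rham class of degree two on any smooth scheme mapping to $T$. It is additive in triangles. The class $\alpha\cup h^{d-2}$ lies in $F^d$, so it annihilates divisor classes. Hence $\omega(\F)$ does not change when $\F$ is twisted by a line bundle on $T$.

Extend $\theta_e$ to $\Lambda$ using $\E_e$, and let $y_i$, $y^i$ be dual bases of $\Lambda$. By Grothendieck--Riemann--Roch, the $H^2\otimes H^2$ component of $\ch_2\RHom(\E_a,\E_e)$ on the closed fiber is $\sum\theta_a(y_i)\otimes\theta_e(y^i)$, up to a universal sign. The same formula holds over $R$, since Chern classes are horizontal. Therefore
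\[\omega(\E_e)=\theta_e(\xi)\in F^2H^2_\dR(\cM_e/R),\qquad\text{where}\quad\langle\xi,y\rangle=\pm\int_{\cM_a}\alpha\cup h^{d-2}\cup\theta_a(y).\]
The vector $\xi\in\Lambda\otimes R$ is independent of $e$, and it has the following properties.
\begin{itemize}
\item It is orthogonal to $N$, since $\theta_a(a)$ and $\theta_a(b)$ are divisor classes by Step 2.
\item Modulo $\m$ it is a multiple of $x_0$, by (F2). This multiple is non-zero, since $\xi$ pairs non-trivially with $\ol{x_0}$ by the Hodge--Riemann relations.
\item It is isotropic. Indeed, $\theta_a^P(\xi)$ lies in $F^2$, so it is a degenerate form, while $(a\xi)^2=-a^2\xi^2$ in the Clifford algebra.
\end{itemize}
Thus $\xi$ defines a map from $\mathrm{Spf}\,R$ to the completion of $\D/\C^*$ at $x_0$. The \'etale cover of $\cM_e$ is the pullback of the family $M_e(x)$ along this map. For $K_e$ this is the local Torelli theorem. For $P_e$, the form $\theta_e^P(\xi)\in\wedge^2F^1$ has rank four, so it determines $F^1$.

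We claim that this map is an isomorphism. Both sides are smooth of dimension four. Let $\eta\in\HH^2(A)$ be a tangent vector of $R$ in the kernel of the differential. Then the first-order deformation of $\M_a$ along $\eta$ is trivial. So a quasi-universal object $\E$ on $A\times\M_a$ lifts to the deformation of $\Perf(A\times\M_a)$ given by $\eta\otimes1$. Hence $\eta\otimes1$ acts by zero on $\E$ \cite{Low}. It then annihilates the Hochschild Chern character of $\E$, which is defined by traces on $\E$ \cite{CW}. The component of this Chern character in $\HH_2(A)\otimes\HH_{-2}(\M_a)$ is $x_0\otimes\beta$, and $\beta\neq0$ because $\theta_a(\ol{x_0})\neq0$. Thus $\eta\cdot x_0=0$. Since $x_0$ trivializes the canonical bundle, $\eta=0$.

\medskip\noindent{\em Step 4: The tower.}
Apply Definition \ref{tower} over $R$. The amplitude conditions hold since they hold on the closed fibers. We obtain a space $\cT$, proper over $\cM_b\times\cM_a^\ell$, with a virtual class and a family $\F_\ell$.

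The complex $\RHom(\F_\ell,\E_c)$ on $\cT\times\cM_c$ has no fiberwise cohomology in negative degrees. Let $\cT'$ be the space of lines in its zeroth cohomology. A non-zero map between stable objects of class $c$ is an isomorphism. So the proper map $\cT'\to\cT$ is an isomorphism over the formal neighborhood of $T_F$. Hence it is an isomorphism over a Zariski neighborhood $\mathcal U\subseteq\cM_b$ of $F$, and we get a proper morphism
\[\cT|_{\mathcal U}\longrightarrow\mathcal U\times\cM_a^\ell\times\cM_c.\]
The cone of the tautological map $\RHom(\E_a,\F_\ell)\to\RHom(\E_a,\E_c)(1)$ vanishes over $F$. After shrinking $\mathcal U$, it vanishes over $\mathcal U$.

Let $Z$ be a smooth variety mapping to the geometric generic fiber of $\cT|_{\mathcal U}$ over $R$. By the additivity of $\omega$,
\[\theta_b(\xi)+\sum_i\epsilon_i\,\mathrm{pr}_i^*\theta_a(\xi)-\theta_c(\xi)=0\quad\text{in }H^2_\dR(Z).\]
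The left side is the class of a $2$-form that is regular on a smooth compactification of $Z$. So the form itself vanishes \cite{Del}. Now represent the virtual class by a cycle, push it forward, take the closure, and pull back to the \'etale covers. We obtain a Lagrangian cycle on the geometric generic fiber. Virtual classes commute with base change, so its restriction to a point of the first factor has the required cohomology class.

\medskip\noindent{\em Step 5: Nearby fibers.}
Let $\gamma$ be the class of a component of this cycle. By Step 3, our $R$-schemes are the completions of projective analytic families over a neighborhood of $x_0$ in $\D/\C^*$. The component defines a point of the relative Hilbert scheme lying over the generic point of this germ. By properness, $\gamma$ is effective for all $x$ near $x_0$. The linear condition \eqref{crit} on $\gamma$ holds for the formal period $\xi$, hence for all $x$. So $\gamma$ is a Lagrangian class for all $x$ near $x_0$. This proves Theorem \ref{deform}.\qed

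\section{The weight of a polarization}\label{s:weight}

In this section, we compute the weights of the powers of $h$. We find stable towers for large $b$ (\S\ref{ss:large}), take the leading terms of their classes (\S\ref{ss:leading}), and compare with a K3 surface (\S\ref{ss:K3}).

From now on, $\cY$ consists of all products of varieties $K_c(x)$ and $P_c(x)$, for all $N,A,c,x$. Throughout this section, $a\in N$ is primitive, $m:=a^2\geq4$ and $d:=m+2$.

\begin{theorem}[Weights of powers]\label{weights}
For every $x\in\D$, there is a K3 surface $S\in\cY$ of Picard number at least $16$ such that $h^i\in H^*(V)$ has weight $[V]-i[S]$ in the following cases:
\begin{enumerate}
\item $V=M_a(x)$ and $0\leq i<\dim V$;
\item $V=K_a(x)$ or $V=P_a(x)$, and $0\leq i\leq\dim V$.
\end{enumerate}
\end{theorem}

\subsection{Large objects}\label{ss:large}

Rotate the stability condition so that the objects of $\M_a$ have phase $1$, and let $w=\pm w_a$ have phase $\frac12$. We work in the heart of objects with phases in $(0,1]$, and put
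\[\rk E:=\langle v(E),w\rangle\in\Z_{\geq0},\qquad\deg E:=\langle v(E),a\rangle/m .\]
The phase increases with the slope $\deg/\rk$. Non-zero objects of rank zero have degree at least $1$, because their central charges lie in $\Z a$. The objects of $\M_a$ are simple, of rank zero and degree $1$. Since $N_-$ is negative definite,
\begin{equation}\label{bound}
v(E)^2\leq m(\deg E)^2+(\rk E)^2/w^2 .
\end{equation}

Let $k>0$ be divisible by the index of $\Z a+\Z w$ in $N$. Then $b:=kw-a$ is primitive, of rank $r:=kw^2$ and degree $-1$.

\begin{lemma}[Very stable objects]\label{verystable}
For $k\gg0$, there is an object $F\in\M_b$ such that every subobject $F'$ with $0<\rk F'<r$ has $\deg F'<-3$.
\end{lemma}

\begin{proof}
Suppose that every $F$ has such a subobject with $\deg F'\geq-3$. Refine the Harder--Narasimhan filtrations of $F'$ and $F/F'$ to a filtration of $F$ with stable factors $G_j$. Filtered objects are parametrized by countably many varieties, so one of these dominates $\M_b$. On it, the Mukai form of $F$ is the sum of the Mukai forms of the $G_j$, by the additivity of the Chern character. The form of $G_j$ has rank at most $\dim\Ext^1(G_j,G_j)$. Hence
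\begin{equation}\label{mumford}
k^2w^2+m+2=\dim\M_b\leq\sum_j\big(v(G_j)^2+2\big).
\end{equation}

The factors of $F'$ have negative degrees, with sum at least $-3$. The factors of $F/F'$ have slopes at least $-1/r$, so their negative degrees sum to at least $-1$, while their total degree is at most $2$. Thus $\sum|\deg G_j|\leq7$, and at most seven factors have rank zero.

Let $s$ be the number of factors of positive rank, so that $2\leq s\leq r$. Then
\[\sum(\rk G_j)^2\leq(r-s+1)^2+s-1\leq r^2-(s-1)r.\]
By \eqref{bound}, the right side of \eqref{mumford} is at most
\[k^2w^2-(s-1)k+49m+2s+14\leq k^2w^2-(s-1)(k-4)+49m+14 .\]
This contradicts \eqref{mumford} for $k>48m+16$.
\end{proof}

\begin{lemma}[Stable towers]\label{stabletower}
The signs $(+,-)$ and $(+,-,+,-)$ define Hecke towers for $(a,b)$. They are stable at any $F$ as in Lemma \ref{verystable}.
\end{lemma}

\begin{proof}
Call an object torsion-free if it has no non-zero subobject of rank zero. Let $G$ be torsion-free and $E\in\M_a$. Since $E$ is simple, a non-split extension of $E$ by $G$ is torsion-free, and a non-zero map $G\to E$ is surjective. Also $\Hom(E,G)=0$, and dually $\Ext^2(G,E)=0$. This gives the amplitude conditions.

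A point of the longer tower over $F$ is a chain
\[F=F_0\subseteq F_1\supseteq F_2\subseteq F_3\supseteq F_4\]
of torsion-free objects whose successive quotients lie in $\M_a$. Let $G\subseteq F_4$ have rank strictly between $0$ and $r$. Intersecting first with $F_2$ and then with $F_0$ gives a subobject of $F$ of the same rank and of degree at least $\deg G-2$. So $\deg G<-1$, and $F_4$ is stable. The same argument applies to $F_2$.
\end{proof}

\subsection{Leading terms}\label{ss:leading}

Write $M:=M_a(x)$, and $h_j$ for the class $h$ on the $j$-th factor of a product.

\begin{proposition}[Two classes of weight zero]\label{leading}
Let $x\in\D$.
\begin{enumerate}
\item The class $h_1^{d-1}h_2$ on $M\times\ol M$ has weight $0$.
\item There is a homogeneous polynomial $\Xi(h_1,\dots,h_4)$ of degree $2d$ that has weight $0$ on $M\times\ol M\times M\times\ol M$, and in which the coefficient of $h_1^{d-1}h_2^{i+1}h_3^{d-i}$ is positive for $0\leq i\leq d-2$.
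\end{enumerate}
\end{proposition}

\begin{proof}
For $\ell=2,4$, let $\xi_k\in H^{\ell d}(\M_a^\ell)$ be the pushforward of $[T_F]^\vir$ for the tower in Lemma \ref{stabletower}. The complexes $B_1,\dots,B_4$ have ranks $-m,0,-m,0$. The Chern character of $\RHom(F,\E_j)$ depends linearly on $b=kw-a$. By \eqref{push}, the class $\xi_k$ is therefore a polynomial in $k$ of degree at most $\ell d/2$. Let $\Xi_\ell$ be its coefficient of $k^{\ell d/2}$.

By interpolation, $\Xi_\ell$ is a linear combination of finitely many classes $\xi_k$. By Theorem \ref{deform}, each of them has weight $[M_b(x)]-[M_b(x)]=0$ for $x$ near $x_0$. So $\Xi_\ell$ has weight $0$ there, with the product of these $M_b(x)$ as the auxiliary variety. We will see that $\Xi_\ell$ is a polynomial in the $h_j$. Hence it has weight $0$ for all $x$, by Lemma \ref{spread}.

To compute $\Xi_\ell$, we may discard every term in which a class in $H^{2i}(\M_a^\ell)$ comes with a power of $k$ less than $i$. We write $\approx$ for equality up to such terms. The class $c_1(-\RHom(F,\E_j))$ is $\pm kh_j$ plus a constant. The sign is independent of $j$ and $\ell d/2$ is even, so we may take it to be $+$. Using Serre duality for the second formula, we get
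\begin{gather*}
c(-\RHom(F,\E_j))\approx e^{kh_j},\qquad c(\RHom(\E_j,F))\approx e^{kh_j},\\
c(-\RHom(\E_i,\E_j)\otimes L)\approx(1+c_1(L))^m,
\end{gather*}
where $L$ is a power of one of the tautological line bundles. Let $\zeta_i$ be the class $\zeta$ of the $i$-th step. The triangles in Definition \ref{tower} now give
\begin{align*}
c(-B_1)&\approx e^{kh_1},\\
c(-B_2)&\approx e^{kh_2}(1+\zeta_1)^m,\\
c(-B_3)&\approx e^{kh_3}(1-\zeta_1)^{-m}(1+\zeta_2)^m,\\
c(-B_4)&\approx e^{kh_4}(1+\zeta_1)^m(1-\zeta_2)^{-m}(1+\zeta_3)^m .
\end{align*}
By \eqref{push}, pushing forward along the $j$-th step replaces $\zeta_j^i$ with $c_{i+d-1}(-B_j)$ if $j$ is odd, and with $c_{i+1}(-B_j)$ if $j$ is even.

(1) We obtain
\[\Xi_2=\frac{h_1^{d-1}h_2}{(d-1)!}+m\frac{h_1^d}{d!}.\]
The second term is a multiple of $\mathrm{pt}\otimes1$, which has weight $-[\ol M]+[\ol M]=0$. Hence so has the first.

(2) Take $\Xi:=\Xi_4$. The four series above have non-negative coefficients, so it suffices to find one positive contribution to the given monomial. Choose
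\begin{itemize}
\item the term $m\zeta_3$ of $c_1(-B_4)$;
\item the term $\binom mi\zeta_2^i(kh_3)^{d-i}/(d-i)!$ of $c_d(-B_3)$;
\item the term $(kh_2)^{i+1}/(i+1)!$ of $c_{i+1}(-B_2)$;
\item the term $(kh_1)^{d-1}/(d-1)!$ of $c_{d-1}(-B_1)$.
\end{itemize}
Their coefficients are positive for $0\leq i\leq m=d-2$.
\end{proof}

\subsection{Comparison with a K3 surface}\label{ss:K3}

We use Lemma \ref{rules} freely in the rest of the paper.

\begin{proof}[Proof of Theorem \ref{weights}]
Write $M=K\times P$ and $h=h_K+h_P$, and start from Proposition \ref{leading}(1). Integrate over $K$ and restrict to a point of $\ol P$, or integrate over $P$ and restrict to a point of $\ol K$. The top powers of $h_K$ and $h_P$ are non-zero, so we find that
\begin{align}
h_P^3\otimes h_K&\text{ on }P\times\ol K\text{ has weight }[\ol K]-[\ol P],\label{w1}\\
h_K^{\dim K-1}\otimes h_P&\text{ on }K\times\ol P\text{ has weight }[\ol P]-[\ol K].\label{w2}
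\end{align}

By Lemma \ref{tori}(2) and (3), $P$ is isogenous to some $P':=P_{c'}(x')$ with $c'^2=4$. Define
\[S:=K_{c'}(x').\]
This is a K3 surface whose transcendental lattice has rank at most $\rk N'^\perp=6$. Every curve on a surface is Lagrangian, so $h_S$ has weight $0$. Apply \eqref{w2} to $S\times P'$ and contract with $h_S$. It follows that $h_{P'}$ has weight $[\ol{P'}]-[\ol S]$ on $\ol{P'}$. Contracting with the isogeny, $h_P$ has weight $[\ol P]-[\ol S]$ on $\ol P$.

Contracting \eqref{w1} with $h_P$, we see that $h_K$ has weight $[\ol K]-[\ol S]$ on $\ol K$. Hence $h=h_K\otimes1+1\otimes h_P$ has weight $[\ol M]-[\ol S]$ on $\ol M$.

Assume now that $h^i$ has weight $[\ol M]-i[\ol S]$ on $\ol M$, for some $i\leq d-2$. In $\Xi$, contract the first factor with $h$, contract the third with $h^i$, and restrict the fourth to a point. By Proposition \ref{leading}(2), the result is a non-zero multiple of $h^{i+1}$ on $\ol M$. Its weight is
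\[([\ol M]-[\ol S])+([\ol M]-i[\ol S])-[\ol M]=[\ol M]-(i+1)[\ol S].\]
By induction and a change of sign, this proves (1). Restricting to a point of $P$ or of $K$ gives (2).
\end{proof}

\begin{corollary}[Relations]\label{relations}
Let $V$ and $S$ be as in Theorem \ref{weights}, with $\dim V=2\nu$.
\begin{enumerate}
\item We have $[V]+[\ol V]=2\nu[S]$ in $G(\cY)$.
\item If $h$ is ample and $V$ contains a Lagrangian subvariety, then $[V]=\nu[S]$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), integrate $h^{2\nu}$ when $V=K$ or $V=P$, and add the two results when $V=M$. For (2), contract $h^\nu$ with the Lagrangian subvariety.
\end{proof}

\begin{corollary}[Auxiliary factors cancel]\label{cancelY}
Let $U,V$ be as in \S\ref{s:lag}, and let $Y\in\cY$. If $U\times Y\sim V\times Y$, then $U\sim V$.
\end{corollary}

\begin{proof}
We first check that the members of $\cY$ are essentially even. This is clear for K3 surfaces and abelian varieties. On the generalized Kummer variety of dimension $2n$ of an abelian surface $A$, use the group $A[n+1]\rtimes\{\pm1\}$. The classes invariant under $A[n+1]$ are restricted from $A^{[n+1]}$, and $-1$ acts on $H^i(A^{[n+1]})$ by $(-1)^i$ \cite{GS}. This group action extends to all deformations \cite{HT}.

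It suffices to cancel $Y=K_c(x)$ or $Y=P_c(x)$. By Lemma \ref{tori}, we may assume that $c^2\geq4$. By Corollary \ref{relations}(1) and Proposition \ref{cancel}(2), some power $(Y\times\ol Y)^r$ is isogenous to a power of a K3 surface. Multiply the given isogeny by $Y^{r-1}\times\ol Y{}^r$, and cancel the surfaces one at a time by Proposition \ref{cancel}(1).
\end{proof}

\section{Splitting theorems}\label{s:app}

In this section, we deduce the results stated in the introduction.

\subsection{Coisotropic subvarieties}\label{ss:split}

By Lemma \ref{realize}, we may write $X=K_a(x)$ with $h$ ample. Let $S$ be the K3 surface given by Theorem \ref{weights}.

\begin{proof}[Proof of Theorem \ref{A}]
Part (1) follows from Corollary \ref{relations}(1) and Corollary \ref{cancelY}.

For (2), let $Z\dashrightarrow W$ be the quotient map. The form on $W$ is generically non-degenerate, since $\sigma|_Z$ has rank at least $2n-2k$. The closure of the graph is a Lagrangian subvariety of $\ol X\times W$.

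By Theorem \ref{weights}, the class $h^k$ comes from a Lagrangian class on $X\times Y\times\ol{Y'}$, where $[Y']-[Y]=[X]-k[S]$. Contract this class with the graph. We get a Lagrangian class on $W\times Y\times\ol{Y'}$, whose degree is the integral of $h^k$ over a general fiber of $Z\dashrightarrow W$. This number is positive, so $W\times Y\sim Y'$. Using Corollary \ref{cancelY} twice, we obtain
\[W\times S^k\times Y\sim Y'\times S^k\sim X\times Y,\]
and then $W\times S^k\sim X$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{B}]
By \cite[Thm.~1.5]{MP}, a multiple of any polarization on $X$ contains a uniruled divisor. A component of it is algebraically coisotropic, with quotient given by its maximal rationally connected fibration \cite{V16}. So it suffices to prove the second statement.

We argue as in \cite[Introduction]{V18}. By Theorem \ref{A}, there are generically finite surjective maps $\phi:\Gamma\to X$ and $\psi:\Gamma\to W\times S^k$ under which the forms agree. Let $j\leq k$, and let $\gamma\in\Gamma$ be a point where both maps are \'etale. Choose smooth curves $C_1,\dots,C_j\subseteq S$ such that
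\[D:=W\times C_1\times\dots\times C_j\times S^{k-j}\]
contains $\psi(\gamma)$. Let $Z$ be the image in $X$ of the component of $\psi^{-1}(D)$ through $\gamma$. Then $Z$ is coisotropic of codimension $j$ and passes through $\phi(\gamma)$. The general leaves of its null foliation correspond to the fibers of $D\to W\times S^{k-j}$, so they are algebraic. The closed form $\sigma|_Z$ descends to a smooth projective model of the space of leaves. Hence $Z$ is algebraically coisotropic.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
The implication (1)$\Rightarrow$(4) is Theorem \ref{A}(2) for $k=n$. The implications (4)$\Rightarrow$(3) and (2)$\Rightarrow$(1) are clear. For (3)$\Rightarrow$(2), use products of curves as in the previous proof.
\end{proof}

\subsection{Locally complete families}\label{ss:A2}

In this subsection, we prove Theorem \ref{D}. For $c^2\geq4$, write $S_c$ for the K3 surface attached to $M_c(x)$ by Theorem \ref{weights}. We first record the relation given by a tower with one step.

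\begin{lemma}[Extensions]\label{ext}
Let $a,b$ be a basis of $N$ with $t:=\langle a,b\rangle>0$, and let $c:=a+b$. For all $x\in\D$,
\[[M_c(x)]=[M_a(x)]+[M_b(x)]+(t-1)[S_c].\]
\end{lemma}

\begin{proof}
After exchanging $a$ and $b$ if necessary, we may assume that the phase of $a$ exceeds that of $b$, by less than $\frac12$. Let $E\in\M_a$ and $F\in\M_b$. Then $\Hom(E,F)=0$, so the sign $+$ defines a Hecke tower.

Let $G$ be a non-split extension of $E$ by $F$. The phases of its stable factors lie between those of $b$ and $a$. So their central charges are non-negative integer combinations of $a$ and $b$. If $G$ were not stable, it would have a stable subobject of central charge $a$. This subobject would map isomorphically to $E$ and split the extension. Hence the tower is stable at every $F$.

Over a point $(F,E)$, the virtual class is that of a linear $\PP^{t-1}$. On it, the class $h$ of $\M_c$ restricts to $\pm\langle w_c,a\rangle\zeta$, and $\langle w_c,a\rangle\neq0$. By Theorem \ref{deform} and Lemma \ref{spread}, there is a class of weight $-[M_a(x)]-[M_b(x)]$ on $\ol{M_c(x)}$ that pairs non-trivially with $h^{t-1}$. Now apply Theorem \ref{weights}(1).
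\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Let $N$ be the root lattice $A_2$, with a basis of roots $u,u'$ such that $\langle u,u'\rangle=1$. The primitive vector $c=pu+qu'$ has square $2n+2$. By the local Torelli theorem, the pairs $(K_c(x),h)$ with $h$ ample form a locally complete family.

We show that $K_c(x)$ contains a Lagrangian subvariety for every primitive $c\in N$ with $c^2\geq6$. By Lemma \ref{spread}, it suffices to do so for very general $x$. Then these manifolds have Picard number one, and $h$ is ample on them. We drop $x$ from the notation.

Call a member of $\cY$ {\em split} if its class in $G(\cY)$ is a sum of classes of K3 surfaces. By Corollary \ref{cancelY}, a split variety is isogenous to a product of surfaces, so it contains a Lagrangian subvariety.

\medskip\noindent{\em Step 1: Every $P_c$ is split.}
Let $e:=u+u'$, so that $e^2=6$. We have $M_u=P_u$ and $M_{u'}=P_{u'}$. Since $u'=-\rho u$ for a rotation $\rho$ of order three, Lemma \ref{tori}(4) gives $P_{u'}\sim\ol{P_u}$. By Lemma \ref{ext},
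\[[M_e]=[P_u]+[\ol{P_u}].\]
So $M_e$ is split, by Lemma \ref{tori}(2), (3) and Corollary \ref{relations}(1). Corollary \ref{relations}(2) then gives $[M_e]=4[S_e]$.

The quotient of a uniruled divisor in the fourfold $K_e$ is a surface, and the preimage of a general curve on it is Lagrangian. Hence $[K_e]=2[S_e]$, and therefore $[P_e]=2[S_e]$.

For any primitive $c$, there is a similitude of $N_\Q\cong\Q(\sqrt{-3})$ taking $c$ to $e$. It extends to the split space $\Lambda_\Q$ by Witt's theorem. By Lemma \ref{tori}(2), we have $P_c(x)\sim P_e(x')$, where $x'$ is again very general. So $P_c$ is split.

\medskip\noindent{\em Step 2: Every $M_c$ is split.}
For roots this is Step 1. Any other primitive vector $c$ lies in the interior of a cone spanned by two adjacent roots. By the Euclidean algorithm, $c=a+b$ for a basis $a,b$ of $N$ in the same closed cone. Then $\langle a,b\rangle>0$, and both $a$ and $b$ are shorter than $c$. The claim follows from Lemma \ref{ext} by induction on $c^2$.

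\medskip\noindent{\em Step 3: Conclusion.}
Let $c^2=2n+2\geq6$. By Steps 1 and 2 and Corollary \ref{relations}(2), we have $[M_c]=(n+2)[S_c]$ and $[P_c]=2[S_c]$. Hence $[K_c]=n[S_c]$. So $K_c$ is split and contains a Lagrangian subvariety.
\end{proof}

\end{document}
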